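\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Lie}{{\rm Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Bases of quasisimple linear groups via heights of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of linear transformations of a finite vector space, with an absolutely irreducible quasisimple normal subgroup. Lee and Liebeck proved that $G$ has a base of size at most 6, unless the module is the natural one for an alternating or classical group. We give a shorter proof. In the main case, that of classical groups in defining characteristic, we write down four sums of weight vectors and use the Bruhat decomposition to see that their stabilizer in the algebraic group lies in a torus. This case then needs neither fixed point ratios nor a classification of low-dimensional modules.
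\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G$ is a set of points which only the identity fixes pointwise, and $b(G)$ denotes the least size of a base. Pyber conjectured that $b(G)$ is at most a constant multiple of $\log|G|/\log n$ for primitive groups of degree $n$, and the proof was completed by Duyan, Halasi and Mar\'oti \cite{DHM}. One ingredient in the affine case is a result of Liebeck and Shalev \cite{LSh}, that irreducible quasisimple linear groups have bounded base size outside two obvious families. Lee and Liebeck \cite{LL} made the bound explicit, and their theorem was applied in \cite{HLM} to obtain good constants in Pyber's conjecture.

The purpose of this paper is to give a simpler proof of that theorem. In the statement, $E(G)$ is the product of the quasisimple subnormal subgroups of $G$. The natural module for $\Alt_m$ in characteristic $p$ is the fully deleted permutation module, which has dimension $m-2$ if $p\mid m$ and $m-1$ otherwise.

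\begin{theorem}[Lee--Liebeck]\label{main}
Let $V$ have dimension $d$ over $\F_q$, where $q=p^e$ and $p$ is prime. If $G\le GL(V)$, and $E(G)$ is quasisimple and absolutely irreducible, then at least one of the following is true:
\begin{itemize}
\item[(i)] $E(G)=\Alt_m$, and $V$ is its natural module over $\F_q$;
\item[(ii)] $E(G)$ is a classical group $Cl_d(q_0)$ over a subfield $\F_{q_0}$ of $\F_q$, and $V$ is its natural module with scalars extended;
\item[(iii)] $b(G)\le 6$.
\end{itemize}
\end{theorem}

Most of \cite{LL} is devoted to classical groups in characteristic $p$. There, a counting argument and the classification of low-dimensional modules leave nine families of highest weights. These are treated using eigenspace estimates, Burness's theorem on non-subspace actions, and a new bound for actions on non-degenerate subspaces, which is proved by estimating fixed point ratios class by class.

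We replace all of this by one construction. Let $v$ be a sum of weight vectors of the same height. If an element of the Bruhat cell $BwB$ fixes $v$, then $w$ cannot lower the height of any weight occurring in $v$. For the opposite Borel subgroup, $w$ cannot raise any such height. In Section \ref{defchar} we show that in every non-natural module, four heights are enough to force $w=1$ in both cases. A fifth vector then deals with the torus, and a sixth with field and graph automorphisms.

The use of heights and positive relations among weights to confine a stabilizer is not new. The closest source is the work of Guralnick and Lawther \cite{GL}, who compute generic stabilizers in particular modules from the weights of generalized height zero. It is also related to Kempf's theorem on stabilizers of unstable vectors \cite{Ke}. What we add is that four heights always suffice, and that the vectors can be found over $\F_q$.

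For the other simple groups we follow the plan of \cite{LL}. For alternating, sporadic and exceptional groups we quote the same published results as that paper does, together with \cite{HP} for coprime actions. In cross characteristic we use a slightly sharper form of its count, which removes the need for character values and for a machine computation of a base size. Several of the quoted results do themselves rest on computation. Lee \cite{L1,L2} has since obtained sharper bounds in cross characteristic and for groups of type $A$, by much more detailed analysis; we do not use these.

\section{Preliminary lemmas}

Throughout, $G$ and $V$ are as in Theorem \ref{main}. Put $E=E(G)$, let $Z$ be the group of scalars in $G$, and let $G_0=EZ/Z$. By Schur's lemma, $G_0\le G/Z\le\Aut(G_0)$. Any basis of $V$ is a base, so \emph{we assume that $d\ge7$}.

We first record the results on bases that we quote.

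\begin{lem}\label{quoted}
\leavevmode
\begin{itemize}
\item[(i)] An almost simple primitive permutation group with sporadic or exceptional socle has a base of size at most $6$, unless it is $M_{24}$ on $24$ points.
\item[(ii)] Let $m\ge7$ and $p\le m$. A quasisimple cover of $\Alt_m$ has a base of size at most $4$ in each faithful irreducible module over $\F_p$, other than the natural module for $\Alt_m$.
\item[(iii)] A subgroup of $GL(V)$ of order prime to $p$ has a base of size at most $2$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), see \cite[Corollary 1]{BLS} and \cite{BOW}. For (ii), see Theorem 1.1 of \cite{FOS} and the paragraph after Corollary 1.2 there. Part (iii) is the main theorem of \cite{HP}.
\end{proof}

\begin{lem}\label{reg}
If $A\le GL(V)$ is cyclic, or is an abelian $p'$-group, then $A$ has a regular orbit on $V$.
\end{lem}

\begin{proof}
If $A=\langle g\rangle$, take a vector whose annihilator in $\F_q[t]$ is generated by the minimal polynomial of $g$. In the second case $V$ is a direct sum of irreducible $A$-modules, and in each of them every nonzero vector has the kernel as its stabilizer. Take a vector with nonzero component in every summand.
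\end{proof}

Suppose that $G_0$ is classical over $\F_s$, with natural module of dimension $n$. We regard $\Alt_5$ and $\Alt_6$ as the classical groups $L_2(5)$ and $L_2(9)$. Define
\[
a=\left\{\begin{array}{ll}
4, & G_0=L_2(s)\ (s\ne9),\ L_3(s),\ U_3(s),\\
5, & G_0=L_2(9),\ PSp_4(s)\ (s>3),\\
6, & G_0=L_4(s),\ U_4(s)\ (s>2),\\
7, & G_0=L_4(2),\ U_4(2)\cong PSp_4(3),\\
n+1, & G_0=Sp_n(s)\ (n\ge6,\ s\hbox{ even}),\\
n, & \hbox{otherwise.}
\end{array}\right.
\]
Guralnick and Saxl \cite[Sections 3 and 4]{GS} show that for $1\ne x\in\Aut(G_0)$, some $a$ conjugates of $x$ under $G_0$ generate a group containing $G_0$. The next lemma is a version of a standard argument (see \cite{HLS,LL}).

\begin{lem}\label{count}
Let $G_0$ be classical, put $c=\lceil d/a\rceil$, and let $\delta$ be the number of subgroups of prime order in $\Aut(G_0)$.
\begin{itemize}
\item[(i)] Every eigenspace of an element of $G\setminus Z$ has codimension at least $c$.
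\item[(ii)] If $b(G)\ge7$, then
\begin{equation}\label{ineq}
q^{6c}\le(1+q^{-6})\,\delta.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $a$ conjugates of the element which, together with $Z$, generate a group containing $E$. They have no common eigenvector, so $a$ times the codimension is at least $d$.

(ii) For each subgroup of prime order in $G/Z$, choose an element of $G$ mapping to a generator. Every nonzero $6$-tuple of vectors has a nontrivial stabilizer meeting $Z$ trivially, and so lies in a single eigenspace of one of the chosen elements. Note that $2c<d$. By (i) and the convexity of $t\mapsto q^{6t}-1$, each chosen element accounts for at most $(q^{6(d-c)}-1)+(q^{6c}-1)$ nonzero tuples. Hence
\[
q^{6d}\le\delta\,(q^{6(d-c)}+q^{6c})\le\delta\,q^{6(d-c)}(1+q^{-6}).\qedhere
\]
\end{proof}

\section{Classical groups in defining characteristic}\label{defchar}

Let $\bar X$ be a simply connected simple algebraic group over $K=\bar\F_p$, of type $A_l$ $(l\ge1)$, $B_l$ $(l\ge3$, $p$ odd), $C_l$ $(l\ge2)$ or $D_l$ $(l\ge4)$. Let $F$ be its standard $p$-power Frobenius map. Let $\tau$ be either the identity or, in types $A$ and $D$, a standard graph automorphism of order 2. For $f\ge1$ put
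\[
X=\{x\in\bar X: F^f(x)=\tau(x)\}.
\]
For a classical group $G_0$, we write $G_0\in\Lie(p)$ if $G_0\cong X/Z(X)$ for some quasisimple $X$ of this form. In this case, let $G^*$ be the normal subgroup of $G$ consisting of the elements that induce inner-diagonal automorphisms of $G_0$. This section is devoted to the following result.

\begin{thm}\label{four}
Suppose that $G_0\in\Lie(p)$ is classical, and that conclusion {\rm(ii)} of Theorem $\ref{main}$ fails. Then $V$ contains four vectors whose pointwise stabilizer in $G^*$ is an abelian $p'$-group.
\end{thm}

We deduce this in Section \ref{deduce} from a statement about root systems. Let $\Phi$ be a root system of type $A_l$, $B_l$ or $D_l$, with Weyl group $W$, longest element $w_0$ and fundamental weights $\omega_1,\dots,\omega_l$. Let $\tau$ be a symmetry of the Dynkin diagram with $\tau^2=1$, and put $W^\tau=C_W(\tau)$. The \emph{height} $h$ is the linear functional taking the value 1 on each simple root. Thus $h\tau=h$ and $hw_0=-h$. For $w\in W$, define
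\[
\theta_w(\mu)=h(w\mu)-h(\mu).
\]
Call a set $M$ of weights \emph{rigid} if, for every $1\ne w\in W^\tau$, the functional $\theta_w$ takes both a positive and a negative value on $M$.

The \emph{natural} weights are $\omega_1$, together with $\omega_l$ in type $A_l$, and $\omega_3,\omega_4$ in type $D_4$ when $\tau=1$. For $l\ge3$ and $\lambda$ dominant, let $\Pi(\lambda)$ be the set of weights of the irreducible module of highest weight $\lambda$ in characteristic zero. In type $B_l$ we mean here the module for the subsystem $D_l$ of long roots. Recall that $\Pi(\lambda)$ is the smallest saturated set containing $\lambda$, and that it contains every dominant weight below $\lambda$ \cite[13.4, 21.3]{Hu}.

\begin{thm}\label{rigid}
Let $\lambda\ne0$ be a dominant weight, and let $\Lambda$ be a $W$-invariant set of weights containing $\lambda$. If $l\ge3$, assume that $\lambda$ is not natural and that $\Pi(\lambda)\subseteq\Lambda$. Then $\Lambda$ has a rigid subset on which $h$ takes at most four values.
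\end{thm}

\subsection{Proof of Theorem \ref{rigid}}

If $\kappa$ lies in the closed dominant chamber, then $\kappa-w\kappa$ is a non-negative combination of simple roots. Hence
\begin{equation}\label{dom}
\theta_w(\kappa)\le0,\ \hbox{ with equality only if }w\kappa=\kappa.
\end{equation}
In particular $\theta_w\ne0$ for $w\ne1$. So $M$ is rigid whenever no nonzero linear functional is non-negative on $M$. This holds, for example, if $M$ spans the space and has sum zero. When $l\le2$, the orbit of $\lambda$ under a Coxeter element is such a set, and it has at most four elements. From now on let $l\ge3$.

\begin{lem}\label{typeA}
Theorem $\ref{rigid}$ is true in type $A_l$.
\end{lem}

\begin{proof}
Put $n=l+1$, and use the usual weights $\e_1,\dots,\e_n$, with $\sum\e_i=0$ and $h(\e_i)=\frac12(n+1)-i$. If $\lambda$ is in the root lattice, then $\Lambda$ contains the roots, and we take the simple roots and their negatives. Otherwise, applying $-w_0$ if necessary, we may assume that $\lambda\equiv\omega_k$ modulo the root lattice, with $1\le k\le n/2$. Then $\omega_k\in\Lambda$. If $k=1$, then also $\e_1+\e_2-\e_n\in\Lambda$. Indeed, write $\lambda\ne\e_1$ as a non-increasing integer sequence with sum 1; its last term is negative, so its partial sums of lengths $2,\dots,n-1$ are at least 2.

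Define a weight $\nu$, an integer $j$ and a list $\eta_1,\dots,\eta_N$ as follows:
\[
\begin{array}{l|ccc}
 & \nu & j & \eta_1,\dots,\eta_N\\ \hline
k\hbox{ even} & 0 & k/2 & \e_1,\dots,\e_n\\
k\ge3\hbox{ odd} & \e_1 & (k-1)/2 & \e_2,\dots,\e_n\\
k=1 & -\e_n & 1 & \e_1,\dots,\e_{n-1}
\end{array}
\]
In each case, the sum of $\nu$ and any $2j$ distinct $\eta_i$ lies in $\Lambda$. Let $t$ be the even member of $\{N-2,N-1\}$. Then $t\ge2$, and $2j<t$ unless $k\le2$ and $t=2$. For $1\le i\le t/2$ put
\[
\beta_i=\eta_i+\eta_{t+1-i},\qquad\gamma_i=\eta_i+\eta_{t+2-i}.
\]
Let $M_1$ consist of all sums of $\nu$ and $j$ distinct $\beta$'s. Let $M_2$ consist of all sums of $\nu$, one $\gamma_i$, and $j-1$ distinct $\beta$'s other than $\beta_{i-1}$ and $\beta_i$; every $\gamma_i$ occurs. Both sets lie in $\Lambda$, and $h$ is constant on each.

We claim that if $w\in W$ and $\theta=\theta_w$ is non-negative on $M_+=M_1\cup M_2$, then $w=1$. The average of $M_1$ is
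\[
\kappa=\nu+\tfrac{2j}{t}(\eta_1+\dots+\eta_t),
\]
which is dominant. By (\ref{dom}), $w$ fixes $\kappa$ and $\theta$ vanishes on $M_1$. Comparing coordinates in $\kappa$, we see that $w$ fixes $\nu$, and that $w\eta_i=\eta_{\pi(i)}$ for a permutation $\pi$ of $\{1,\dots,N\}$ preserving $\{1,\dots,t\}$. Thus $\theta(\eta_i)=i-\pi(i)$.

Any $j$ of the numbers $\theta(\beta_i)$ have sum zero, and $j=1$ or $j<t/2$, so they are all zero. The weights in $M_2$ now give $\theta(\gamma_i)\ge0=\theta(\beta_i)$, that is,
\[
\pi(r+1)\le\pi(r)+1\qquad(t/2<r\le t).
\]
Since $\pi(t+1)\ge t+1$, it follows that $\pi(r)\ge r$ in this range. As $\pi$ preserves $\{1,\dots,t\}$, it fixes each such $r$, and then it fixes $t+1$. It fixes $i\le t/2$ because $\theta(\beta_i)=0$. At most one point remains, so $w=1$, as claimed.

So for $w\ne1$, the functional $\theta_w$ is negative somewhere on $M_+$. It is positive somewhere on $w_0M_+$, since $\theta_w(w_0\mu)=-\theta_{w_0ww_0}(\mu)$. Hence $M_+\cup w_0M_+$ is rigid.
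\end{proof}

\begin{lem}\label{typeBD}
Theorem $\ref{rigid}$ is true in types $B_l$ and $D_l$.
\end{lem}

\begin{proof}
Number the usual orthonormal basis so that $h(\e_i)=i$. It is then $\e_j,\dots,\e_m$, where $(j,m)=(1,l)$ for $B_l$ and $(j,m)=(0,l-1)$ for $D_l$. For $B_l$ set $\e_0=0$. Put $\omega=\frac12\sum\e_i$. If $\Phi=D_4$ and $\tau=1$, we may assume by triality that $\lambda$ has integer coordinates.

Suppose that $\lambda$ has integer coordinates. Without leaving the saturated set $\Pi(\lambda)$, we can move two nonzero coordinates one step each towards zero. We can also transfer a unit from a coordinate of absolute value at least 2 to a zero coordinate. As $\lambda$ is neither zero nor natural, these moves lead to a weight with exactly two or three nonzero coordinates, all equal to $\pm1$. If instead the coordinates of $\lambda$ are not integers, then $\Pi(\lambda)$ contains a half-spin weight. Changing the sign of $\e_0$ if necessary, we then have $\omega\in\Lambda$. This leaves four cases.

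\medskip\noindent\textbf{Case 1: $\Lambda$ contains the weights with two coordinates $\pm1$.}
The weights $\e_{i+1}-\e_i$ $(j\le i<m)$ and $\e_1+\e_2$ span the space and have heights 1 and 3. Take these and their negatives.

\medskip\noindent\textbf{Case 2: $l\ge4$, and $\Pi(\lambda)$ contains the weights with three coordinates $\pm1$.}
Here $\pm\e_m\in\Lambda$ as well. The weights
\[
\e_m,\qquad\e_{m-1}+\e_{j+1}-\e_j,\qquad\e_m+\e_{i+1}-\e_i\quad(j\le i\le m-2)
\]
span the space and have heights $m$ and $m+1$. Take these and their negatives.

\medskip\noindent\textbf{Case 3: $\Phi=B_3$, or $\Phi=D_4$ with $\tau\ne1$; and $\Lambda$ contains $\omega$ or $2\omega$.}
For $w\in W^\tau$ we have $w\e_0=\pm\e_0$, so $\theta_w(\e_0)=0$. Modulo $\e_0$, the four weights
\[
\omega,\qquad\omega-\e_1-\e_2,\qquad\omega-\e_1-\e_3,\qquad\omega-\e_2-\e_3
\]
span the space and have sum zero. So they form a rigid set, as do their doubles.

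\medskip\noindent\textbf{Case 4: $m\ge4$ and $\omega\in\Lambda$.}
For each subset $A\subseteq\{0,\dots,m\}$ of even size, $\Lambda$ contains $\mu_A=\omega-\sum_{i\in A}\e_i$. Put $r=\lceil m/2\rceil$. Let $M_+$ consist of the $\mu_A$ for which the sum of $A$ is $2r-1$ or $2r$, and let $M=M_+\cup w_0M_+$. Then $h$ takes at most four values on $M$. Let $\theta$ be a linear functional which is non-negative on $M$. We show that $\theta=0$.

If $w_0=-1$, then $\theta$ vanishes on $M$. Otherwise $\Phi=D_l$ with $m$ even, and $\mu+w_0\mu=\pm\e_0$ for $\mu\in M_+$. Both signs occur, as $A=\{0,m\}$ and $A=\{1,m-1\}$ show. Hence $\theta(\e_0)=0$, and again $\theta$ vanishes on $M$. Note that in both types, $\theta(\e_0)=0$ when $m$ is even.

The 2-subsets with sum $2r-1$ or $2r$ are the edges of a path through all of $0,\dots,m$, which alternates between numbers less than $r$ and numbers at least $r$. So $\theta(\e_i)$ has a constant value $y$ for $i<r$ and a constant value $z$ for $i\ge r$, and
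\[
y+z=\theta(\omega)=\tfrac12\big(ry+(m+1-r)z\big).
\]
If $m=2r$, then $y=0$ and $2z=(r+1)z$, so $z=0$. If $m=2r-1$, then $r\ge3$, and the equation gives $y+z=\theta(\omega)=0$. The set $A=\{0,1,2,m-2\}$ then gives $3y+z=0$. In both cases $\theta=0$.
\end{proof}

Theorem \ref{rigid} is now proved.

\subsection{Deduction of Theorem \ref{four}}\label{deduce}

Let $B=TU$ and $B^-=TU^-$ be the standard opposite Borel subgroups of $\bar X$. Take $\Phi$ to be the root system of $\bar X$, except that for $\bar X=C_l$ we take $\Phi=B_l$. In the usual coordinates these two systems have the same Weyl group, every weight of $C_l$ is a weight of $B_l$, and $h$ is positive on the positive roots of both.

Since $Z(E)$ is a $p'$-group, $E$ is a quotient of $X$ \cite[Theorem 5.1.4]{KL}. By Steinberg's theorems \cite{St}, there are unique $p$-restricted weights $\lambda_0,\dots,\lambda_{f-1}$ such that, as $KX$-modules,
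\begin{equation}\label{tensor}
\bar V:=V\otimes K\cong L(\lambda_0)\otimes L(\lambda_1)^{(1)}\otimes\dots\otimes L(\lambda_{f-1})^{(f-1)}.
\end{equation}
Here $L(\lambda_i)$ is the irreducible module of highest weight $\lambda_i$, and $(i)$ denotes the twist by $F^i$. Let $\rho$ be the resulting representation of $\bar X$ on $\bar V$.

We grade $\bar V$ by ignoring the twists: a tensor product of vectors of weights $\mu_0,\dots,\mu_{f-1}$ in $L(\lambda_0),\dots,L(\lambda_{f-1})$ has \emph{degree} $\sum\mu_i$. One adjustment is made when $\bar X=C_l$ and $p=2$. If $\lambda_i$ involves the last fundamental weight $\zeta=(1,\dots,1)$ of $C_l$, then $L(\lambda_i)=L(\lambda_i-\zeta)\otimes L(\zeta)$ by \cite[Theorem 11.1]{St}. We treat these as two factors, and count the weights of $L(\zeta)$ with coefficient $\frac12$.

Let $\Lambda$ be the set of degrees, and let $\lambda$ be the degree of a highest weight vector. For $\mu\in\Lambda$, let $\bar V_\mu$ be the sum of the homogeneous components whose degree $\nu$ satisfies $\nu+\tau\nu=\mu+\tau\mu$. All these degrees have height $h(\mu)$, and $\bar V$ is the direct sum of the distinct spaces $\bar V_\mu$. The set $\Lambda$ is $W$-invariant, and the action on each tensor factor shows the following.
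\begin{itemize}
\item[(a)] If $\dot w\in N_{\bar X}(T)$ represents $w\in W^\tau$, then $\rho(\dot w)\bar V_\mu=\bar V_{w\mu}$.
\item[(b)] If $u\in U$, then $\rho(u)-1$ maps $\bar V_\mu$ into the sum of the $\bar V_\nu$ with $h(\nu)>h(\mu)$. The same holds for $U^-$ with the inequality reversed.
\end{itemize}

\begin{lem}\label{grading}
\leavevmode
\begin{itemize}
\item[(i)] Each $\bar V_\mu$ is spanned by vectors of $V$.
\item[(ii)] If $l\ge3$, then $\Pi(\lambda)\subseteq\Lambda$.
\item[(iii)] If $l\ge3$ and $\lambda$ is natural, then conclusion {\rm(ii)} of Theorem $\ref{main}$ holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Extend the sequence $(\lambda_i)$ to all integers $i$ by setting $\lambda_{i+f}=\tau\lambda_i$. Each factor has an $\F_p$-form with a basis of weight vectors. Raising coordinates to the power $q=p^e$ gives a semilinear $X$-isomorphism from $\bar V$ to $\bigotimes L(\lambda_i)^{(i+e)}$. Since $F^f=\tau$ on $X$, the latter module is isomorphic to $\bigotimes L(\lambda_{i-e})^{(i)}$, by a map which permutes the factors and applies $\tau$ to the weights of some of them.

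On the other hand, the $q$-power Frobenius map $\phi$ of $\bar V$ with fixed set $V$ is a semilinear $X$-automorphism. So the uniqueness in (\ref{tensor}) gives
\begin{equation}\label{shift}
\lambda_{i-e}=\lambda_i\quad\hbox{for all }i.
\end{equation}
The composite map in the previous paragraph is therefore a semilinear $X$-automorphism of $\bar V$ preserving each $\bar V_\mu$. By Schur's lemma it is a scalar multiple of $\phi$. Hence $\bar V_\mu$ is $\phi$-invariant, and (i) follows by Galois descent.

(ii) Since $\Pi(\mu+\nu)\subseteq\Pi(\mu)+\Pi(\nu)$, it is enough to consider one factor. Unless $\bar X=C_l$ and $p=2$, Premet's theorem \cite{Pr} says that a restricted irreducible module has the same set of weights as in characteristic zero, and this suffices. In the remaining case, the degrees in $L(\zeta)$ include all $\frac12(\pm1,\dots,\pm1)$, as required. The highest weight of any other factor is restricted for the subgroup $D_l$ generated by the short root subgroups. Apply Premet's theorem to the $D_l$-composition factor with this highest weight.

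(iii) Here exactly one of $\lambda_0,\dots,\lambda_{f-1}$ is nonzero, and $\bar V$ is the natural module twisted by an automorphism of $X$. By (\ref{shift}), $f$ divides $e$, and $2f$ divides $e$ if $X$ is unitary. So $\F_q$ contains the field of the natural module, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By Lemma \ref{grading} and Theorem \ref{rigid}, there is a rigid set $M\subseteq\Lambda$ with $|h(M)|\le4$. Choose a nonzero vector of $V$ in each of the distinct spaces $\bar V_\mu$ with $\mu\in M$. For $r\in h(M)$, let $v_r$ be the sum of the chosen vectors of height $r$.

Suppose that $g\in G^*$ fixes every $v_r$. By Schur's lemma, $g=\gamma\rho(x)$ for some $\gamma\in K^*$ and some $x\in\bar X$ with $F^f(x)\in\tau(x)Z(\bar X)$. Use the Bruhat decomposition to write $x=u\dot wu'$, where $u,u'\in U$ and $\dot w\in N_{\bar X}(T)$ represents $w\in W$. Then $w\in W^\tau$, because $F^f(x)$ and $\tau(x)$ lie in the same Bruhat cell.

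Let $\mu\in M$ have height $r$. We have
\[
\gamma\,\rho(\dot w)\rho(u')v_r=\rho(u)^{-1}v_r.
\]
By (a) and (b), the left side has a nonzero component in $\bar V_{w\mu}$, while every component of the right side has height at least $r$. So $\theta_w(\mu)\ge0$. As $M$ is rigid, $w=1$, and thus $x\in B$.

The same argument with $U^-$ in place of $U$ gives $x\in B^-$. Hence $x\in T$. The stabilizer of the $v_r$ in $G^*$ therefore lies in the diagonalizable group $K^*\rho(T)$, and so is an abelian $p'$-group.
\end{proof}

\section{Proof of Theorem \ref{main}}

We go through the possibilities for $G_0$ given by the classification of finite simple groups. The first two lemmas are the reductions used in \cite{LL}, with a different argument for $M_{24}$.

\begin{lem}\label{spor}
The bound $b(G)\le6$ holds when $G_0$ is sporadic or exceptional.
\end{lem}

\begin{proof}
Choose $0\ne v\in V$. If $G_0=M_{24}$, then $E=M_{24}$, and we take $v$ to be an eigenvector of an involution which fixes none of the 24 points. Let $H$ be the image in $G/Z$ of the stabilizer of $\langle v\rangle$. Then $H$ does not contain $G_0$, so it lies in a core-free maximal subgroup of $HG_0$. By the choice of $v$, the corresponding primitive action is not that of $M_{24}$ on 24 points. By Lemma \ref{quoted}(i), some six conjugates of $H$ intersect trivially. The corresponding six images of $v$ form a base.
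\end{proof}

\begin{lem}\label{alt}
If $G_0=\Alt_m$ with $m\ge7$, then conclusion {\rm(i)} or {\rm(iii)} of Theorem $\ref{main}$ holds.
\end{lem}

\begin{proof}
If $p>m$, apply Lemma \ref{quoted}(iii). Otherwise let $V_0$ be an irreducible $\F_pE$-submodule of $V$. It spans $V$ over $\F_q$, so it is faithful. If $V_0$ is natural, then $V=V_0\otimes\F_q$ and (i) holds. If not, Lemma \ref{quoted}(ii) gives four vectors whose stabilizer in $G$ embeds in $G/E$. This quotient has the cyclic normal subgroup $ZE/E$ of index at most 2. Two applications of Lemma \ref{reg} complete the base.
\end{proof}

\begin{lem}\label{cross}
If $G_0\not\cong\Alt_8$ is classical and not in $\Lie(p)$, then $b(G)\le6$.
\end{lem}

\begin{proof}
Suppose that $b(G)\ge7$, so that (\ref{ineq}) holds. Recall that $d\ge7$. The results of \cite{LaS,SZ} imply the following lower bounds.
\[
\begin{array}{|l|l|l|}
\hline
G_0 & d\ge & \hbox{exceptions}\\ \hline
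L_2(s) & (s-1)/2 & \\
L_n(s),\ n\ge3 & s^{n-1}-1 & L_3(4)\\
U_n(s) & (s^n-s)/(s+1) & U_4(3)\\
PSp_{2m}(s),\ s\hbox{ odd} & (s^m-1)/2 & \\
Sp_{2m}(s),\ s\hbox{ even} & s^{m-1}(s^{m-1}-1)(s-1)/2 & \\
\Omega_{2m+1}(s),\ s\hbox{ odd},\ m\ge3 & s^{m-1}(s^{m-1}-1) & \Omega_7(3),\hbox{ where }d\ge27\\
P\Omega^\pm_{2m}(s),\ m\ge4 & (s^{m-1}+1)(s^{m-2}-1) & \Omega_8^+(2)\\ \hline
\end{array}
\]
We have $q\ge3$ if $s$ is even, and $q\ge5$ if $G_0=U_4(2)$. Since $\delta<|\Aut(G_0)|<s^{n^2}$, these bounds contradict (\ref{ineq}) except for small $n$ and $s$. Using the exact value of $|\Aut(G_0)|$ leaves the cases below. The last column gives the degrees in the stated range that actually occur over $\F_q$, according to the tables of Hiss and Malle \cite{HM}.
\[
\begin{array}{|l|c|c|c|}
\hline
G_0 & q & d\le & \hbox{possible }d\ge7\\ \hline
L_2(17) & 2 & 8 & 8\\
L_3(3),\ U_3(3) & 2 & 8 & \hbox{none}\\
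U_4(2) & 5 & 7 & \hbox{none}\\
U_4(3) & 2 & 24 & 20\\
U_4(3) & 4 & 12 & \hbox{none}\\
U_5(2) & 3 & 10 & 10\\
PSp_4(5),\ PSp_6(3),\ PSp_8(3),\ PSp_{10}(3) & 2 & 15,\ 30,\ 72,\ 140 & \hbox{none}\\
\Omega_7(3) & 2 & 35 & \hbox{none}\\
Sp_6(2) & 3 & 14 & 7,\ 8,\ 14\\
Sp_6(2) & \hbox{odd},\ \ge5 & 7 & 7\\
\Omega_8^+(2) & \hbox{odd} & 24 & 8\\ \hline
\end{array}
\]
(In characteristic 2, the Weil modules of the four symplectic groups and the 27-dimensional modules for $3.\Omega_7(3)$ need the field $\F_4$.)

Now we use $\delta$ itself. It can be read from the centralizer orders in \cite{At}; the summands below correspond to the primes in increasing order.
\[
\begin{array}{|l|c|l|l|}
\hline
G_0 & d & \delta & q^{6c}\\ \hline
L_2(17) & 8 & 289+136+18=443 & 2^{12}\\
U_4(3) & 20 & \hbox{less than }10^6 & 2^{24}\\
U_5(2) & 10 & 22143+28336+228096+248832=527407 & 3^{12}=531441\\
Sp_6(2) & 8,\ 14 & 5103+8176+12096+34560=59935 & 3^{12}\\ \hline
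\end{array}
\]
Each row contradicts (\ref{ineq}).

There remain $Sp_6(2)$ with $d=7$ and $\Omega_8^+(2)$ with $d=8$. These modules are unique up to automorphisms \cite{At,MAt}, and are obtained by reducing the root lattices of $E_7$ and $E_8$ modulo the odd prime $p$. Thus $G\le\F_q^*W$, where $W$ is the Weyl group (triality does not lift to $2.\Omega_8^+(2)$). Take the six simple roots of a subsystem $A_6$ of $E_7$, or $A_4A_1A_1$ of $E_8$. No root is orthogonal to all six. Their pointwise stabilizer in $W$ is generated by reflections, and so is trivial.

If $\gamma w\in\F_q^*W$ fixes the images of these roots in $V$, then the invariant form shows that $\gamma=\pm1$, and so $\gamma w\in W$. Distinct roots remain distinct modulo $p$, so $\gamma w=1$. Hence $b(G)\le6$, a final contradiction.
\end{proof}

\begin{lem}\label{def}
If $G_0\in\Lie(p)$ is classical, then conclusion {\rm(ii)} or {\rm(iii)} of Theorem $\ref{main}$ holds.
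\end{lem}

\begin{proof}
Suppose that (ii) fails. Theorem \ref{four} and Lemma \ref{reg} give five vectors whose stabilizer $H$ in $G$ meets $G^*$ trivially. It suffices to find a regular orbit of $H$ on $V$, so by Lemma \ref{reg} we may assume that $H$ is not cyclic.

Now $H$ embeds in the quotient of $\Aut(G_0)$ by the inner-diagonal automorphisms. By \cite[Theorem 2.5.12]{GLS}, it follows that $X$ is untwisted of type $A_l$ $(l\ge2)$ or $D_l$, and that $H\le\mathbb{Z}/f\times\Gamma$, where $\Gamma$ is the symmetry group of the Dynkin diagram. Let $m$ be the order of the projection of $H$ to $\mathbb{Z}/f$. Since $H$ preserves the isomorphism type of $V$, the set of $i\in\mathbb{Z}/f$ with $\lambda_i\ne0$ is invariant under translation by this projection. So (\ref{tensor}) has at least $m$ nontrivial factors. Let $c=\lceil d/a\rceil$ as before.

If $|H\cap\Gamma|\le2$, we use $d\ge n^m$, $a\le2n$ and $n\ge3$ to get $c\ge\lceil3^{m-1}/2\rceil\ge m$. Hence $|H|\le2m\le2^c$.

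Otherwise $\bar X=D_4$, and each $\lambda_i$ is fixed by triality and so lies in the root lattice. By Premet's theorem, every nontrivial factor has the 24 roots among its weights. Thus $c\ge24^m/8\ge3m$, and $|H|\le6m\le2^c$.

In both cases, Lemma \ref{count}(i) shows that at most $(|H|-1)q^{d-c}<q^d$ vectors are fixed by a non-identity element of $H$. So $H$ has a regular orbit.
\end{proof}

Lemmas \ref{spor}--\ref{def} cover every possibility for $G_0$, and Theorem \ref{main} follows.

\end{document}
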